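\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Alg}{\mathfrak A}
\newcommand{\Reg}{\mathcal O}
\newcommand{\HS}{\mathscr H}
\newcommand{\BB}{\mathcal B}
\newcommand{\Om}{\Omega}
\newcommand{\Ep}{E_\Omega^\perp}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\vz}{\mathbf z}
\newcommand{\vk}{\mathbf k}
\newcommand{\vp}{\mathbf p}
\newcommand{\vv}{\mathbf v}
\newcommand{\vP}{\mathbf P}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

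\title{A Sum Rule and a Short Construction of Scattering States
in Quantum Field Theories without Mass Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duell has shown that single-particle states with a strengthened
Reeh-Schlieder property generate Haag-Ruelle scattering states, whether or not
their mass is isolated. We give a short proof of this theorem, for a larger
range of scaling exponents. Convergence and Fock structure both follow from one
approximate annihilation formula, which rests on the $f$-sum rule. Neither
energy bounds nor the Araki-Hepp-Ruelle theorem are needed.
\end{abstract}

\section{Introduction}

A stable atom in Quantum Electrodynamics has a sharp mass, but this mass lies
inside the continuous spectrum produced by photons. The scattering theory of
Haag and Ruelle \cite{Ha58,Ru62,Hep65} was designed for isolated masses and
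does not apply to such \emph{embedded} particles. Massless bosons were treated
by Buchholz \cite{Bu77} with the help of Huygens' principle. For massive
embedded particles, the constructions of Herbst, Dybalski and Herdegen
\cite{Hrb71,Dy05,Hdg14} assume some regularity of the spectral measure near the
mass shell.

Duell \cite{Du17} replaced this assumption by a quantitative form of the
Reeh-Schlieder property. He requires that each single-particle vector $\Psi$
entering the construction be approximated by operators $A_\beta$ from a fixed
local algebra, in such a way that
\begin{equation}\label{RS}
 \norm{A_\beta\Om-\Psi}\le\beta,\qquad \norm{A_\beta}\le\beta^{-\gamma}
 \tag{RS}
\end{equation}
for some $\gamma>0$ and all small $\beta>0$. The creation operator $\BB_\tau$
at time $\tau$ is then built from $A_\beta$ with $\beta=|\tau|^{-\mu}$. His
main result is that the vectors $\BB_{1\tau}\cdots\BB_{n\tau}\Om$ converge for
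suitable $\mu$, that the limits depend only on the single-particle states, and
that their scalar products are those of Fock space. The difficulty is that for
large $\gamma$ the operator norms grow faster than the single-particle errors
decay. In \cite{Du17} it is overcome by combining Buchholz' energy bounds
\cite{Bu90} with the Araki-Hepp-Ruelle theorem \cite{AHR62} in a multi-operator
clustering estimate. Further arguments then give boundedness of the
approximating vectors, their convergence and their Fock structure.

Here we derive the whole result from one formula. If $b_1,\dots,b_n$ are
creation operators with distinct velocities, and the velocities of $b$ can
overlap only with those of $b_1$, then for some $\eta>0$
\begin{equation}\label{intro}
 b^*b_1b_2\cdots b_n\Om=\ip{b\Om}{b_1\Om}\,b_2\cdots b_n\Om+O(\tau^{-\eta}).
\end{equation}
For $b=b_1$ this shows that adding a particle changes the norm of a state by a
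\emph{bounded} factor, up to a small error, even though the operator norms
diverge. Convergence follows by telescoping. For general $b$, the formula is
the recursion which defines the Fock scalar product.

Let us indicate why \eqref{intro} holds. By locality, the error is essentially
$b_2\cdots b_n\xi$, where $\xi$ is the part of $b^*b_1\Om$ orthogonal to the
vacuum. The vector $\xi$ is almost annihilated by $b_2^*,\dots,b_n^*$. On such
vectors the size of $b_k$ is governed by the commutator $[b_k^*,b_k]$, which is
easy to estimate, and so no energy bounds are required. It remains to see that
$\xi$ is small. The $f$-sum rule says that the spectral measure of an almost
local excitation of the vacuum, weighted with the energy, has a bounded density
in the momentum $\vp$. Since $H\ge|\vP|$, the unweighted density is at most
$C/|\vp|$. The spreading of the wave packets concentrates $\xi$ at small
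momenta, where this density has little weight.

Several ingredients are taken from earlier work. The setting, the creation
operators, the use of commutators at different times and the discrete form of
Cook's method are Duell's. Disjoint velocity supports go back to Hepp
\cite{Hep65}. That $b^*b_1\Om$ approaches a multiple of $\Om$ is the clustering
property of \cite{Bu77,Dy05,Du17}, and the partition of unity in
Section~\ref{sec:fock} is the one used in \cite{Dy05}. Norm bounds on
equal-time commutators appear in \cite{Hdg14}, and identity \eqref{ccr} below
also underlies the energy bounds of \cite{Bu90}. The $f$-sum rule is a
classical tool of many-body theory, and double commutators of this kind are
familiar from Goldstone-type theorems, cf.\ \cite{LPW81}. The bound $C/|\vp|$
is the momentum-space counterpart of the quadratic decay in \cite{AHR62}. For
massless bosons that decay was avoided by a different argument in \cite{AD17}.
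Our contribution is the direct passage from the sum rule to \eqref{intro}, and
from \eqref{intro} to the theorem. Apart from spectral theory, we quote only
two textbook estimates on Klein-Gordon solutions.

Section~\ref{sec:frame} fixes the assumptions. Sections~\ref{sec:creation} and
\ref{sec:comm} introduce the creation operators and their commutation
properties. The sum rule is the subject of Section~\ref{sec:sum}, and
\eqref{intro} is proved in Section~\ref{sec:ann}. Convergence and Fock
structure are deduced in Sections~\ref{sec:conv} and \ref{sec:fock}.

\section{Setting and assumptions}\label{sec:frame}

Let $\Reg\mapsto\Alg(\Reg)$ be a net of von Neumann algebras on a Hilbert
space $\HS$, indexed by the bounded open subsets of Minkowski space $\R^4$.
Translations act by a strongly continuous unitary group
$U(t,\vx)=\ee^{\ii tH-\ii\vx\cdot\vP}$. We denote by $E$ the joint spectral
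measure of $(H,\vP)$, by $\bar V^\pm$ the closed light cones, and by $\Om$ the
normalized vacuum vector. The following postulates are assumed.
\begin{center}
\begin{tabular}{rll}
\textbf{Isotony} & $\Alg(\Reg_1)\subset\Alg(\Reg_2)$ if $\Reg_1\subset\Reg_2$ & (HK1)\\
\textbf{Locality} & $[\Alg(\Reg_1),\Alg(\Reg_2)]=0$ if $\Reg_1,\Reg_2$ are space-like separated & (HK2)\\
\textbf{Covariance} & $U(x)\Alg(\Reg)U(x)^*=\Alg(\Reg+x)$ & (HK3)\\
\textbf{Unique vacuum} & $E(\{0\})\HS=\mathbb C\Om$ & (HK4)\\
\textbf{Positive energy} & $\supp E\subset\bar V^+$ & (HK5)
\end{tabular}
\end{center}
We write $\Ep:=1-E(\{0\})$, $\langle A\rangle:=\ip{\Om}{A\Om}$ and
$A(x):=U(x)AU(x)^*$, with $A(\vx):=A(0,\vx)$. For an integrable function $g$ on
$\R^3$ or $\R^4$, $A(g)$ is the weak integral of the translates of $A$ against
$g$. The symbol $A^\#$ stands for $A$ or $A^*$, and $\dot A$ for the norm
derivative of $A(t,\mathbf 0)$ at $t=0$. Fourier transforms are
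$\hat\chi(p)=(2\pi)^{-2}\int\dd^4x\,\ee^{\ii p^0x^0-\ii\vp\cdot\vx}\chi(x)$ and
$\tilde g(\vp)=\int\dd^3x\,\ee^{-\ii\vp\cdot\vx}g(\vx)$.

A \emph{single-particle vector} of mass $m\ge0$ is a vector $\Psi$ with
spectral support in the set $p^0=\omega_m(\vp):=\sqrt{\vp^2+m^2}$. A
\emph{Reeh-Schlieder family} of degree $\gamma$ for $\Psi$ is a family
$(A_\beta)_{\beta>0}$ in one fixed algebra $\Alg(\Reg)$ which satisfies
\eqref{RS} for all small $\beta$. No differentiability of $A_\beta$ is
required. The particles under consideration may have different masses, and we
put
\[
 \delta:=1\ \text{ if all their masses are positive},\qquad
 \delta:=2/3\ \text{ otherwise}.
\]

\section{Creation operators and their elementary properties}\label{sec:creation}

A \emph{regular Klein-Gordon solution} of mass $m$ is a function
\[
 f_t(\vx)=(2\pi)^{-3}\int\dd^3k\;\ee^{\ii\vk\cdot\vx-\ii\omega_m(\vk)t}\tilde f(\vk),
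 \qquad \tilde f\in C_c^\infty(\R^3),
\]
where $\mathbf 0\notin\supp\tilde f$ if $m=0$. Its \emph{velocity support}
$\Gamma_f:=\{\vk/\omega_m(\vk):\vk\in\supp\tilde f\}$ is a compact subset of
the closed unit ball. We use two standard facts, for $|t|\ge1$
\cite[Appendix~1 to XI.3, in particular Theorems XI.14, XI.17, XI.18]{RS79}.
\begin{enumerate}[(K1)]
\item For every open $W\supset\Gamma_f$ and every $N$, one has
 $|f_t(\vx)|\le C_N(1+|t|+|\vx|)^{-N}$ for $\vx\notin tW$.
\item $\norm{f_t}_\infty\le C|t|^{-3/2}$ if $m>0$, and
 $\norm{f_t}_\infty\le C|t|^{-1}$ if $m=0$. Thus
 $\norm{f_t}_\infty\le C|t|^{-3\delta/2}$ in all cases.
\end{enumerate}
By the Plancherel theorem $\norm{f_t}_2$ is constant. The Cauchy-Schwarz
inequality on $|\vx|\le2|t|$, together with (K1), then gives
$\norm{f_t}_1\le C|t|^{3/2}$.

\begin{Def}[\cite{Du17}]
Let $A_\beta$ be a Reeh-Schlieder family of degree $\gamma$ for a
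single-particle vector $\Psi$, and let $f$ be a regular Klein-Gordon solution
of the same mass. Choose $\hat\chi\in C_c^\infty(\R^4\setminus\bar V^-)$ and
$\mu>0$. The associated \emph{creation operator approximant} is
\[
 \BB_t:=\int\dd^3x\,f_t(\vx)\,B_{\beta(t)}(t,\vx),\qquad
 B_\beta:=A_\beta(\chi),\qquad \beta(t):=|t|^{-\mu}.
\]
We call $\gamma\mu$ its \emph{growth exponent}, since
$\norm{A_{\beta(t)}}\le|t|^{\gamma\mu}$ for large $|t|$.
\end{Def}

\begin{Lem}\label{lem:basic}
For small $\beta,\beta'$ and large $|t|$ the following statements hold, where
primes refer to a second approximant.
\begin{enumerate}[(i)]
\item $B_\beta^*\Om=0$, $\norm{B_\beta\Om}\le C$ and
 $\norm{B_\beta}\le C\norm{A_\beta}$. Hence $\BB_t^*\Om=0$ and
 $\norm{\BB_t}\le C|t|^{\gamma\mu+3/2}$.
\item $\norm{\BB_t\Om-\psi}\le C|t|^{-\mu}$, where
 $\psi:=(2\pi)^2\hat\chi(H,\vP)\tilde f(\vP)\Psi$.
\item If $|\vx|-|x^0|\ge r\ge0$, then for every $N$
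 \[
 \norm{[B_\beta^\#,B_{\beta'}'^{\,\#}(x)]}
 \le C_N\norm{A_\beta}\,\norm{A'_{\beta'}}\,(1+r)^{-N}.
 \]
\end{enumerate}
In (i) and (iii), $B_\beta$ or $B'_{\beta'}$ may be replaced by its time
derivative.
\end{Lem}

\begin{proof}
(i) We have $B_\beta^*\Om=(2\pi)^2\,\overline{\hat\chi}(-H,-\vP)A_\beta^*\Om$,
which vanishes by (HK5). The bounds follow from $\chi\in L^1$, \eqref{RS} and
the estimate on $\norm{f_t}_1$.

(ii) Since $\ee^{\ii t(H-\omega_m(\vP))}\Psi=\Psi$, spectral calculus gives
\[
 \BB_t\Om-\psi=(2\pi)^2\hat\chi(H,\vP)\tilde f(\vP)\,
 \ee^{\ii t(H-\omega_m(\vP))}\,(A_{\beta(t)}\Om-\Psi).
\]

(iii) Put $|y|_c:=|y^0|+|\vy|$, and let both families be localized in
$\{|y|_c<R\}$. By locality, $A_\beta^\#(y)$ commutes with
$A_{\beta'}'^{\,\#}(x+y')$ if $|y|_c+|y'|_c+2R\le r$. The integral of
$|\chi(y)\chi'(y')|$ over the remaining $(y,y')$ decreases rapidly in $r$.

Finally, $\dot B_\beta=A_\beta(-\partial_0\chi)$ has the same form as
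$B_\beta$.
\end{proof}

\section{Commutators at nearly equal times}\label{sec:comm}

From now on we consider $\tau\to+\infty$. The incoming case is obtained by
putting absolute values on the times in all estimates.

A \emph{creator} is a $\tau$-dependent operator $b=\BB_{t(\tau)}$, where
$\BB_t$ is a creation operator approximant and the \emph{time function}
satisfies $t(\tau)/\tau\to1$. Two creators are \emph{separated} if their
velocity supports are disjoint. Constants may depend on the creators involved,
but not on $\tau$. The letter $\theta$ denotes an upper bound for the growth
exponents of these creators.

For operators or vectors, $X\simeq Y$ means that $\norm{X-Y}=O(\tau^{-N})$ for
every $N$. By Lemma~\ref{lem:basic}(i), this relation is preserved under
multiplication by creators and their adjoints.

\begin{Lem}\label{lem:comm}
If $b$ and $b'$ are separated creators, then $[b^\#,b'^{\,\#}]\simeq0$.
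\end{Lem}

\begin{proof}
Let $t,t'$ be the time functions. Choose neighbourhoods $W,W'$ of the velocity
supports which lie in the ball of radius $2$ and have distance $d>0$. By (K1),
restricting the integrals defining $b,b'$ to $\vx\in tW$ and $\vx'\in t'W'$
changes these operators by terms $\simeq0$. For $\vx=t\vv$ and $\vx'=t'\vv'$ in
these sets we have $\vx-\vx'=t(\vv-\vv')+(t-t')\vv'$. Hence, for large $\tau$,
\[
 |\vx-\vx'|-|t-t'|\ \ge\ td-3|t-t'|\ \ge\ \tau d/2 .
\]
By Lemma~\ref{lem:basic}(iii), the commutator of the restricted integrals has
norm at most $C_N\norm{f_t}_1\norm{f'_{t'}}_1\tau^{2\theta-N}$ for every $N$.
\end{proof}

\section{A sum rule and clustering}\label{sec:sum}

The next lemma is the only place where uniqueness of the vacuum is used.

\begin{Lem}[sum rule estimate]\label{lem:sum}
Let $c$ be a bounded operator for which $\dot c$ exists and
$M:=\int\dd^3x\,|\langle[c^*(\vx),\dot c]\rangle|$ is finite. Then for all
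$g\in L^1(\R^3)\cap L^2(\R^3)$ and $r>0$,
\[
 \norm{\Ep\,c(g)\Om}^2\le M\bigl(r^2\norm{g}_1^2+r^{-1}\norm{g}_2^2\bigr).
\]
\end{Lem}

\begin{proof}
Let $h$ be a Schwartz function on $\R^3$ and put $X:=c(h)$. Then
$\dot X\Om=\ii HX\Om$ and $\dot X^*\Om=\ii HX^*\Om$, which gives the sum rule
\[
 \ip{X\Om}{HX\Om}+\ip{X^*\Om}{HX^*\Om}=-\ii\langle[X^*,\dot X]\rangle
 =-\ii\int\dd^3x\,\dd^3y\;\overline{h(\vx)}h(\vy)\,
 \langle[c^*(\vx-\vy),\dot c]\rangle .
\]
Both terms on the left are non-negative, and the right side is at most
$M\norm{h}_2^2$. Let $\sigma:=\norm{E(\cdot)c\Om}^2$, and let $\nu$ be the
image of the measure $p^0\,\dd\sigma(p)$ under $p\mapsto\vp$. Since
$X\Om=\tilde h(\vP)c\Om$, we have shown that
\[
 \int|\tilde h|^2\,\dd\nu\le(2\pi)^{-3}M\int|\tilde h|^2\,\dd^3p .
\]
As $h$ is arbitrary, $\dd\nu\le(2\pi)^{-3}M\,\dd^3p$. In particular $\nu$ has no
atom at $\vp=\mathbf 0$. Every $p\in\bar V^+\setminus\{0\}$ satisfies $p^0>0$
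and $p^0\ge|\vp|$, so that
\[
 \norm{\Ep\,c(g)\Om}^2=\int_{p\ne0}|\tilde g(\vp)|^2\,\dd\sigma(p)
 \le\int\frac{|\tilde g(\vp)|^2}{|\vp|}\,\dd\nu(\vp)
 \le\frac{M}{(2\pi)^3}\int\frac{|\tilde g(\vp)|^2}{|\vp|}\,\dd^3p .
\]
Now use $|\tilde g|\le\norm{g}_1$ for $|\vp|\le r$, and the Plancherel theorem
for $|\vp|>r$.
\end{proof}

\begin{Prop}[clustering]\label{prop:pair}
Let $b,b'$ be creators with the same time function and arbitrary velocity
supports. Then for every $\epsilon>0$,
\begin{align}
 \norm{[b^*,b']}&=O(\tau^{2\theta}),\label{pair1}\\
 \norm{\Ep\,b^*b'\Om}&=O(\tau^{\theta+\epsilon-\delta}).\label{pair2}
\end{align}
\end{Prop}

\begin{proof}
Let $t$ be the common time, and write $B:=B_{\beta(t)}$, $B':=B'_{\beta'(t)}$.
Put $c_\vz:=[B^*,B'(\vz)]$ and $g_\vz(\vx):=\overline{f_t(\vx)}f'_t(\vx+\vz)$.
Then
\begin{equation}\label{rep}
 [b^*,b']=\ee^{\ii tH}\Bigl(\int\dd^3z\;c_\vz(g_\vz)\Bigr)\ee^{-\ii tH}.
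\end{equation}
By the Cauchy-Schwarz inequality, (K2) and Lemma~\ref{lem:basic}(iii), we have
for all $\vz$
\begin{equation}\label{gz}
 \norm{g_\vz}_1\le C,\qquad \norm{g_\vz}_2\le C\tau^{-3\delta/2},\qquad
 \norm{c_\vz}+\norm{\dot c_\vz}\le C_N\tau^{2\theta}(1+|\vz|)^{-N}.
\end{equation}
Inserting the first and third bounds into \eqref{rep} proves \eqref{pair1}.

In order to apply Lemma~\ref{lem:sum}, we estimate
$F(\vx,\vz):=|\langle[c_\vz^*(\vx),\dot c_\vz]\rangle|$ in two ways:
\[
 F\le C\tau^{2\theta},\qquad\qquad
 F\le C_N\tau^{4\theta}(1+|\vx|+|\vz|)^{-N}.
\]
For the first bound, note that $c_\vz\Om=B^*B'(\vz)\Om$ and
$c_\vz^*\Om=B'^*(\vz)B\Om$ have norm $O(\tau^\theta)$ by
Lemma~\ref{lem:basic}(i). The same holds for $\dot c_\vz\Om$ and
$\dot c_\vz^*\Om$ by the product rule. The second bound follows from \eqref{gz}
if $|\vx|\le2|\vz|$. If $|\vx|>2|\vz|$, expand $[c_\vz^*(\vx),\dot c_\vz]$ by
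the Leibniz rule. Each term contains the commutator of a factor placed at $\vx$
or $\vx+\vz$ with a factor placed at $\mathbf 0$ or $\vz$. These points are at
least $|\vx|/2$ apart, so Lemma~\ref{lem:basic}(iii) applies.

Take the geometric mean of the two bounds with weights $1-s$ and $s$, where
$0<s<1$ and $s\theta\le\epsilon$, and choose $N\ge11/s$. This yields
\[
 \int\dd^3x\,F(\vx,\vz)\le C\tau^{2\theta+2\epsilon}(1+|\vz|)^{-8}.
\]
Lemma~\ref{lem:sum} with $r=\tau^{-\delta}$, together with \eqref{gz}, now
gives
\[
 \norm{\Ep\,c_\vz(g_\vz)\Om}\le C\tau^{\theta+\epsilon-\delta}(1+|\vz|)^{-4}.
\]
Since $b^*b'\Om=[b^*,b']\Om$, integration over $\vz$ in \eqref{rep} proves
\eqref{pair2}.
\end{proof}

\section{The annihilation formula and its consequences}\label{sec:ann}

\begin{Prop}[annihilation formula]\label{prop:ann}
Let $b_1,\dots,b_n$ be pairwise separated creators. Let $b$ be a creator which
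is separated from $b_2,\dots,b_n$ and has the same time function as $b_1$. Then
for every $\eta<\delta-n\theta$,
\[
 b^*b_1b_2\cdots b_n\Om=\ip{b\Om}{b_1\Om}\,b_2\cdots b_n\Om+O(\tau^{-\eta}).
\]
\end{Prop}

\begin{proof}
Define
\[
 \xi_{n+1}:=\Ep\,b^*b_1\Om=\bigl(b^*b_1-\ip{b\Om}{b_1\Om}\bigr)\Om,\qquad
 \xi_k:=b_k\xi_{k+1}\quad(2\le k\le n).
\]
Moving $b^*b_1$ to the right by Lemma~\ref{lem:comm}, we see that the error in
the asserted formula is $\simeq\xi_2$. For $k\ge2$, the creator $b_k$ is
separated from all those occurring in $\xi_{k+1}$. So $b_k^*$ can be moved onto
the vacuum, and $b_k^*\xi_{k+1}\simeq0$. The identity
\begin{equation}\label{ccr}
 \norm{b_k\xi_{k+1}}^2=\norm{b_k^*\xi_{k+1}}^2
 +\ip{\xi_{k+1}}{[b_k^*,b_k]\xi_{k+1}}
\end{equation}
and \eqref{pair1} therefore give
$\norm{\xi_k}\le C\tau^\theta\norm{\xi_{k+1}}+O(\tau^{-N})$ for every $N$.
Starting from \eqref{pair2}, we reach
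$\norm{\xi_2}=O(\tau^{n\theta+\epsilon-\delta})$ after $n-1$ steps.
\end{proof}

\begin{Cor}\label{cor:bound}
Let $b$ be a creator. Let $\Xi$ be a fixed linear combination of vectors
$b_2\cdots b_l\Om$ with $l\le n$, in each of which $b,b_2,\dots,b_l$ are
pairwise separated. Then for $\eta<\delta-n\theta$ there is a constant $C$ such
that, for large $\tau$,
\[
 \norm{b\,\Xi}\le C\norm{\Xi}+\tau^{-\eta}.
\]
\end{Cor}

\begin{proof}
Proposition~\ref{prop:ann} with $b_1=b$ gives
$b^*b\,\Xi=\norm{b\Om}^2\,\Xi+O(\tau^{-\eta})$, and $\norm{b\Om}$ is bounded by
Lemma~\ref{lem:basic}(ii). Taking the scalar product with $\Xi$, we obtain
$\norm{b\,\Xi}^2\le C^2\norm{\Xi}^2+2C\tau^{-\eta}\norm{\Xi}$ for sufficiently
large $C$.
\end{proof}

\section{Convergence of the approximating vectors}\label{sec:conv}

We call a system of creation operator approximants $\BB_{1t},\dots,\BB_{nt}$
\emph{admissible} if their velocity supports are pairwise disjoint and, in case
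$n\ge2$, their growth exponents satisfy
\begin{equation}\label{adm}
 n\gamma_k\mu_k<\delta\qquad(1\le k\le n).
\end{equation}
Subsystems of admissible systems are admissible.

This covers the full range of \cite[Section~7]{Du17}. There the degrees are
less than $\gamma$ and $0<\mu<\kappa/(4(n-1)\gamma)$, with $\kappa=3/2$ for
$m>0$ and $\kappa<1$ for $m=0$. For $n\ge2$ this implies
$n\gamma\mu\le2(n-1)\gamma\mu<\kappa/2<\delta$.

\begin{Thm}[existence of scattering states]\label{thm:conv}
For every admissible system, the vectors
$\Psi_\tau:=\BB_{1\tau}\cdots\BB_{n\tau}\Om$ converge in norm as
$\tau\to\pm\infty$.
\end{Thm}

\begin{proof}
The case $n=1$ is Lemma~\ref{lem:basic}(ii). For $n\ge2$ put
$\theta:=\max_k\gamma_k\mu_k$, and fix $\eta>0$ with $\eta<\delta-n\theta$ and
$\eta\le\min_k\mu_k$. Let $t(\tau)$ be any time function, and set
$b_k:=\BB_{k\tau}$ and $b_k':=\BB_{k\,t(\tau)}$. Telescoping and using
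Lemma~\ref{lem:comm}, we find
\[
 \Psi_{t(\tau)}-\Psi_\tau\simeq\sum_{k=1}^n
 b_1\cdots b_{k-1}\,b'_{k+1}\cdots b'_n\,(b'_k-b_k)\Om .
\]
In each summand we remove the $n-1$ leading factors, one at a time, by
Corollary~\ref{cor:bound}. With Lemma~\ref{lem:basic}(ii) this gives
\begin{equation}\label{incr}
 \norm{\Psi_{t(\tau)}-\Psi_\tau}
 \le C\sum_{k=1}^n\norm{(b'_k-b_k)\Om}+O(\tau^{-\eta})=O(\tau^{-\eta}).
\end{equation}
Now put $\tau_j:=j^{2/\eta}$, and let $t(\tau):=\tau_{j+1}$ for
$\tau_j\le\tau<\tau_{j+1}$. This is a time function, because
$\tau_{j+1}/\tau_j\to1$. By \eqref{incr},
$\norm{\Psi_{\tau_{j+1}}-\Psi_{\tau_j}}=O(j^{-2})$, so the sequence
$\Psi_{\tau_j}$ converges. By \eqref{incr} again, $\Psi_\tau$ has the same
limit.
\end{proof}

\section{Fock structure and independence of the approximants}\label{sec:fock}

Consider two admissible systems $\BB_{1t},\dots,\BB_{nt}$ and
$\BB'_{1t},\dots,\BB'_{n't}$, where $n,n'\ge0$. No relation between their
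velocity supports or their scaling exponents is assumed. Let
$\Psi^\pm,\Psi'^\pm$ be the limits from Theorem~\ref{thm:conv}, and let
$\psi_k,\psi'_l$ be the single-particle vectors from Lemma~\ref{lem:basic}(ii).

\begin{Thm}[Fock structure]\label{thm:fock}
With equal signs on the left, and $\mathfrak S_n$ the symmetric group,
\[
 \ip{\Psi^\pm}{\Psi'^\pm}=\delta_{nn'}\sum_{\pi\in\mathfrak S_n}
 \prod_{k=1}^n\ip{\psi_k}{\psi'_{\pi(k)}} .
\]
\end{Thm}

\begin{proof}
By symmetry we may take $n\ge n'$, and we use induction on $n'$. For $n'=0$ the
claim follows from $\BB_{1\tau}^*\Om=0$ and $\norm{\Om}=1$. Let $n'\ge1$. The
limit of a one-particle system does not depend on its scaling exponent, so we
may assume that \eqref{adm} holds for both systems. Then the largest growth
exponent $\theta$ of the two systems satisfies $n'\theta<\delta$.

Write $b_k:=\BB_{k\tau}$ and $b'_l:=\BB'_{l\tau}$. Let $\Phi_\tau$ be
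$\Psi_\tau$ with the factor $b_1$ omitted, and let $\Phi'_{l\tau}$ be
$\Psi'_\tau$ with $b'_l$ omitted. By Theorem~\ref{thm:conv}, these vectors have
limits $\Phi^+$ and $\Phi_l'^+$.

Choose smooth functions $\phi_1,\dots,\phi_{n'}$ on $\R^3$ with sum $1$, such
that $\phi_l$ vanishes near the velocity support of $b'_j$ for all $j\ne l$.
Multiplying the wave packet of $b_1$ by $\phi_l(\vk/\omega_m(\vk))$, we obtain
a decomposition $b_1=\sum_lb^{(l)}$ into creators, with $b^{(l)}$ separated
from $b'_j$ for $j\ne l$. Since $\Psi'_\tau\simeq b'_l\Phi'_{l\tau}$,
Proposition~\ref{prop:ann} gives
\[
 b^{(l)*}\Psi'_\tau=\ip{b^{(l)}\Om}{b'_l\Om}\,\Phi'_{l\tau}+o(1).
\]
In the scalar product on the right we may replace $b^{(l)}$ by $b_1$, because
$\ip{b^{(j)}\Om}{b'_l\Om}=\langle[b^{(j)*},b'_l]\rangle\simeq0$ for $j\ne l$.
Summing over $l$, we arrive at
\[
 \ip{\Psi^+}{\Psi'^+}=\lim_{\tau\to\infty}\ip{\Phi_\tau}{b_1^*\Psi'_\tau}
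 =\sum_{l=1}^{n'}\ip{\psi_1}{\psi'_l}\,\ip{\Phi^+}{\Phi_l'^+}.
\]
By the induction hypothesis this vanishes if $n\ne n'$. If $n=n'$, it is the
asserted sum over permutations, grouped according to $l=\pi(1)$.
\end{proof}

\begin{Cor}[independence of the approximants]\label{cor:indep}
The states $\Psi^\pm$ depend only on $\psi_1,\dots,\psi_n$, and not otherwise
on the Reeh-Schlieder families, the wave packets, the functions $\chi$ or the
scaling exponents.
\end{Cor}

\begin{proof}
If $n=n'$ and $\psi_k=\psi'_k$ for all $k$, then by Theorem~\ref{thm:fock} the
four scalar products in the expansion of $\norm{\Psi^\pm-\Psi'^\pm}^2$ are
equal. Hence this norm vanishes.
\end{proof}

\section{Conclusions and outlook}

Theorem~\ref{thm:conv} and Corollary~\ref{cor:indep} contain the two parts of
the convergence theorem of \cite[Section~7]{Du17}, and Theorem~\ref{thm:fock}
contains the theorem of \cite[Section~8]{Du17}. We close with two comments on
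the hypothesis \eqref{RS}.

\begin{enumerate}[(a)]
\item Polynomial growth of $\norm{A_\beta}$ is more than the proof needs.
Suppose that the second bound in \eqref{RS} is weakened to
$\ln\norm{A_\beta}\le\beta^{-\gamma}$ with $0<\gamma<1$. Fix
$0<\theta<\delta/n$ and use the scaling $\beta(t):=(\theta\ln|t|)^{-1/\gamma}$,
so that $\norm{A_{\beta(t)}}\le|t|^\theta$. Sections~\ref{sec:creation} to
\ref{sec:ann} then hold with growth exponent $\theta$, except that the rate in
Lemma~\ref{lem:basic}(ii) becomes $(\ln|t|)^{-1/\gamma}$. Accordingly the right
side of \eqref{incr} becomes $O((\ln\tau)^{-1/\gamma})$. This is summable along
$\tau_j:=\exp(j^s)$ for $\gamma<s<1$, and we still have
$\tau_{j+1}/\tau_j\to1$. So the results of Sections~\ref{sec:conv} and
\ref{sec:fock} remain valid. A condition of this type was announced as
sufficient in \cite[Section~9]{Du17} for theories with a lower mass gap.

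\item Our argument does not address whether \eqref{RS}, or the weaker condition
in (a), holds in interacting theories.
\end{enumerate}

\end{document}
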